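\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[A short proof of sharp decay for the wave--MGT system]
{A short proof of the sharp decay theorem for the indirectly damped
wave--MGT system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ha recently found the exact asymptotic constants in the resolvent growth and
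the polynomial decay of a wave equation weakly coupled to a
Moore--Gibson--Thompson equation. That proof rests on perturbation expansions
of the eigenvalues and on a perturbative construction of the eigenvectors. We
prove the full theorem without either. The energy identity, evaluated on one
eigenvector, gives the damping rate with its exact constant. Evaluated on two,
it shows that they are almost orthogonal. The eigenvalues need only be located
to leading order. We also show that Ha's spacing condition for the existence of
the time limit is necessary.
\end{abstract}
\maketitle

\section{The theorem, earlier work, and what is new}

Let $A$ be a positive selfadjoint operator with compact inverse on an
infinite-dimensional complex Hilbert space $X$. Let $(e_k)$ be an orthonormal
basis with $Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$.
Fix real parameters with
\[
 b>\tau>0,\qquad 0<|\alpha|<\lambda_1,\qquad\text{and put}\qquad
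 D=b-\tau,\qquad a=\frac{\alpha^2}{2D}.
\]
The wave--MGT system is
\[
 u_{tt}+Au+\alpha(v+\tau v_t)=0,\qquad
 \tau v_{ttt}+v_{tt}+Av+bAv_t+\alpha u=0 .
\]
Set $w=v+\tau v_t$, $z=v_t$, $p=u_t$, $q=w_t$ and $Y=(u,p,w,q,z)$. The system
becomes $Y_t=\GG Y$ on $\HH=V\times X\times V\times X\times V$, where
$V=\DD(A^{1/2})$ and
\begin{gather}
 \GG Y=\bigl(p,\ -Au-\alpha w,\ q,\ -A(w+Dz)-\alpha u,\ (q-z)/\tau\bigr),
 \label{eq:G}\\
 \DD(\GG)=\{Y\in\HH:\ p,q\in V,\ \ u,\,w+Dz\in\DD(A)\}.\notag
\end{gather}
The space $\HH$ carries the energy norm
\[
 \norm Y^2=\norm{A^{1/2}u}^2+\norm p^2+\norm{A^{1/2}w}^2+\norm q^2
 +\tau D\norm{A^{1/2}z}^2+2\alpha\Rea\ip uw ,
\]
which is equivalent to the product norm because $|\alpha|<\lambda_1$. Inner
products are linear in the first variable. The following is the main theorem of
\cite{Ha} (Theorem~2.2 there), together with the generation statement that it
presupposes.

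\begin{theorem}[Ha]\label{thm}
The operator $\GG$ generates a contraction $C_0$-semigroup $T(t)$ on $\HH$, and
the following hold.
\begin{enumerate}
\item One has $i\RR\subset\rho(\GG)$ and
$\norm{(i\omega-\GG)^{-1}}\le C(1+|\omega|)^4$ for $\omega\in\RR$. Moreover,
\[
 \limsup_{|\omega|\to\infty}|\omega|^{-4}\norm{(i\omega-\GG)^{-1}}=a^{-1}.
\]
\item For every integer $m\ge1$, one has
$\norm{T(t)\GG^{-m}}\le C_m(1+t)^{-m/4}$ for $t\ge0$, and
\[
 \limsup_{t\to\infty}t^{m/4}\norm{T(t)\GG^{-m}}
 =\Bigl(\frac m{4ae}\Bigr)^{m/4}.
\]
If $\lambda_{k+1}/\lambda_k\to1$, this upper limit is a limit.
\item The semigroup is strongly stable, and $\norm{T(t)}=1$ for all $t\ge0$.
For each $Y_0\in\DD(\GG^m)$, one has $\norm{T(t)Y_0}=o(t^{-m/4})$.
\end{enumerate}
\end{theorem}

\subsection*{Earlier work}
The energy identity for this system, and the existence of eigenvalues with real
part $\sim-a/\lambda_k^2$, are due to Ha \cite{HaLog}. Strong stability was
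proved in \cite{HaGen}. The exponent $1/4$ had appeared for related systems
with unequal speeds \cite{OR,OOB}. The Borichev--Tomilov theorem \cite{BT}
relates the exponents in (1) and (2), but does not give the constants.

To our knowledge, the only previous proof of Theorem~\ref{thm} is that of
\cite[Sections~2--5]{Ha}. It splits $\GG$ into $5\times5$ blocks, one for each
$\lambda=\lambda_k$, and then has three stages.
\begin{itemize}
\item[(A)] The eigenvalues are expanded by the analytic implicit function
theorem. The slowly damped pair is computed as
\[
 s=\pm i\lambda^{1/2}\mp ia\tau\lambda^{-3/2}-a\lambda^{-2}+O(\lambda^{-7/2}),
\]
where the real part lies five orders in $\lambda^{-1/2}$ below the leading
term. A second expansion treats the other complex pair. A third, in a different
scaling, treats the real eigenvalue.
\item[(B)] After a change of coordinates, an orthonormal eigenbasis of the
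limiting matrix is written down and transported by spectral projections. The
resulting diagonalization is shown to be asymptotically unitary in the energy
metric.
\item[(C)] A general modal proposition converts this information into operator
norms. For the resolvent it splits the modes by a frequency window whose
relative width is finally sent to zero.
\end{itemize}

\subsection*{What is new}
We replace both (A) and (B) by the single identity \eqref{eq:key} below. For a
normalized eigenvector it says that $-\Rea s=D|z|^2$. For the slow pair, the
eigenvalue equations give $z\sim-\alpha u/(D\lambda)$ and $|u|^2\to\frac12$ at
leading order. So the rate $a/\lambda^2$ arises as the square of a leading
term, and no expansion is needed. For two eigenvectors, the same identity gives
almost orthogonality directly in the energy norm. Stage (C) is shortened by
expressing the damping in terms of $|s|$: the resolvent bound then follows from
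the triangle inequality.

The proof is self-contained, and the only fact it uses from perturbation theory
is that the roots of a polynomial depend continuously on its coefficients.
Section~\ref{sec:converse} adds a converse that is not in \cite{Ha}: the limit
in (2) exists only if $\lambda_{k+1}/\lambda_k\to1$. We do not reprove the
finer terms of the expansions in (A), which Theorem~\ref{thm} does not involve,
or the nonlinear applications in \cite{Ha}.

\subsection*{Credit for the ingredients}
Identities of the type \eqref{eq:key} are classical. They underlie Glazman's
basis theorem for dissipative operators \cite{Gl}. In physics they are known as
the Bell--Steinberger relation, and lead to the Lee--Wolfenstein inequality;
see \cite{Wi}. Deriving polynomial decay from eigenvalue asymptotics is also
standard; see, for example, \cite{LR}. From \cite{Ha} we keep the block
decomposition, the exclusion of imaginary eigenvalues, the scalar maximization
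and eigenvector tests, and the density argument for (3). All of these steps are
proved below.

\section{One mode}

For $\lambda\ge\lambda_1$, let $B=B(\lambda)$ be the operator on $\CC^5$
obtained by replacing $A$ with $\lambda$ in \eqref{eq:G}. Give $\CC^5$ the
corresponding energy norm divided by $\sqrt\lambda$, a factor that does not
affect operator norms:
\[
 \norm Y_\lambda^2=|u|^2+|w|^2+\tau D|z|^2
 +\lambda^{-1}\bigl(|p|^2+|q|^2+2\alpha\Rea(u\bar w)\bigr).
\]
In the real part of
\[
 \lambda\ip{BY}Y_\lambda
 =p(\lambda\bar u+\alpha\bar w)-(\lambda u+\alpha w)\bar p
 +q(\lambda\bar w+\lambda D\bar z+\alpha\bar u)
 -(\lambda w+\lambda Dz+\alpha u)\bar q-\lambda D|z|^2,
\]
the first four terms cancel in pairs. This gives the energy identity
\begin{equation}\label{eq:energy}
 \Rea\ip{BY}Y_\lambda=-D|z|^2 .
\end{equation}
By polarization,
$\ip{BY}{Y'}_\lambda+\ip Y{BY'}_\lambda=-2Dz\overline{z'}$. Hence, if $BY=sY$
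and $BY'=s'Y'$, then
\begin{equation}\label{eq:key}
 \boxed{\ (s+\overline{s'})\,\ip Y{Y'}_\lambda=-2D\,z\,\overline{z'}.\ }
\end{equation}

\begin{lemma}\label{lem}
For every $\lambda\ge\lambda_1$, all eigenvalues of $B$ have negative real
part. For large $\lambda$ there are five distinct eigenvalues, and the
following hold as $\lambda\to\infty$.
\begin{itemize}
\item[(i)] Two \emph{slow} eigenvalues satisfy $s\sim\pm i\sqrt\lambda$ and
$-\Rea s\sim a/\lambda^2$. The three \emph{fast} ones satisfy
$-\Rea s\ge\delta$, where $\delta>0$ does not depend on $\lambda$.
\item[(ii)] Uniformly over all functions $f$ on the spectrum of $B$,
\[
 \norm{f(B)}\le(1+o(1))\max_{s\in\operatorname{spec}B}|f(s)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma=s/\sqrt\lambda$. The equation $BY=sY$ means that $p=su$, $q=sw$
and
\begin{subequations}\label{eq:eig}
\begin{align}
 (1+\sigma^2)u&=-\alpha w/\lambda,\label{eq:e1}\\
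 (1+\sigma^2)w+Dz&=-\alpha u/\lambda,\label{eq:e2}\\
 (1+\tau s)z&=sw.\label{eq:e3}
\end{align}
\end{subequations}
Take all eigenvectors to have unit length, so that
\begin{equation}\label{eq:unit}
 1=(1+|\sigma|^2)(|u|^2+|w|^2)+\tau D|z|^2+2\alpha\lambda^{-1}\Rea(u\bar w).
\end{equation}
Since $|\alpha|/\lambda\le|\alpha|/\lambda_1<1$, the numbers $u,w$ are bounded
independently of $\lambda$, and $\tau D|z|^2\le1$. Taking $Y'=Y$ in
\eqref{eq:key} gives
\begin{equation}\label{eq:rate}
 -\Rea s=D|z|^2 .
\end{equation}

\emph{Stability.} Suppose $z=0$. By \eqref{eq:e3}, $w=0$ or $s=0$. If $w=0$,
then $u=0$ by \eqref{eq:e2}. If $s=0$, then $u=-\alpha w/\lambda$ and
$w=-\alpha u/\lambda$, so $u=w=0$. Both cases contradict \eqref{eq:unit}. Thus
$z\ne0$, and $\Rea s<0$ by \eqref{eq:rate}.

\emph{Leading order.} After division of \eqref{eq:e3} by $\sqrt\lambda$, the
determinant of the system \eqref{eq:eig} in $(u,w,z)$ is
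\[
 (\tau\sigma+\lambda^{-1/2})\bigl((1+\sigma^2)^2-\alpha^2\lambda^{-2}\bigr)
 +D\sigma(1+\sigma^2).
\]
This quintic in $\sigma$ converges coefficientwise to
$\sigma(1+\sigma^2)(b+\tau\sigma^2)$. So for large $\lambda$ there are five
distinct eigenvalues, and their values of $\sigma$ tend to the five distinct
points $0$, $\pm i$, $\pm i\sqrt{b/\tau}$ of the imaginary axis.

\emph{Proof of} (i). Suppose $\sigma\to\pm i$. Then $|s|\to\infty$, and
$w=(\tau+1/s)z$ by \eqref{eq:e3}. Since $1+\sigma^2\to0$, equation
\eqref{eq:e2} becomes
\[
 (D+o(1))\,z=-\alpha u/\lambda .
\]
Hence $z\to0$ and $w\to0$, and \eqref{eq:unit} gives $|u|^2\to\frac12$. By
\eqref{eq:rate},
\[
 -\Rea s=D|z|^2\sim\frac{\alpha^2}{2D\lambda^2}=\frac a{\lambda^2}.
\]
For the other three eigenvalues, $\sigma$ is bounded and $1+\sigma^2$ has a
nonzero limit. Then \eqref{eq:e1} gives $u\to0$, and \eqref{eq:e2} gives
$|w|\le C|z|+o(1)$. Now \eqref{eq:unit} yields $1\le C'|z|^2+o(1)$, so
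$-\Rea s=D|z|^2$ stays bounded away from zero.

\emph{Proof of} (ii). Let $Y_1,\dots,Y_5$ be unit eigenvectors for the five
eigenvalues. If $Y,Y'$ are two of them, then \eqref{eq:key} and the bound
$\tau D|z|^2\le1$ give
\[
 |\ip Y{Y'}_\lambda|\le\frac2{\tau\,|\Ima s-\Ima s'|}=O(\lambda^{-1/2}).
\]
Thus $\norm{\sum c_jY_j}_\lambda^2=(1+o(1))\sum|c_j|^2$, uniformly in
$c\in\CC^5$. Since $f(B)$ multiplies each $c_j$ by a value of $f$, assertion
(ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

\subsection*{Direct sums}
The space $\HH$ is the orthogonal sum of the subspaces $\HH_k=(\CC e_k)^5$, and
$\GG$ acts on $\HH_k$ as $B_k=B(\lambda_k)$. Write $Y=\sum Y^{(k)}$
accordingly. Reading \eqref{eq:G} component by component, we see that
$\sum\norm{B_kY^{(k)}}^2<\infty$ exactly when $p,q\in V$ and
$u,w+Dz\in\DD(A)$. So $\GG=\bigoplus B_k$, with its maximal domain.

By \eqref{eq:energy}, $T(t)=\bigoplus e^{tB_k}$ is a contraction semigroup. It
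is strongly continuous because finite sums are dense. Its generator is $\GG$.
Indeed, a derivative of $T(t)Y$ at $t=0$ must have components $B_kY^{(k)}$.
Conversely, for $Y\in\DD(\GG)$ the identity $T(t)Y-Y=\int_0^tT(r)\GG Y\,dr$
holds in every component.

If the inverses $(i\omega-B_k)^{-1}$ are bounded uniformly in $k$, their direct
sum is $(i\omega-\GG)^{-1}$. It maps into $\DD(\GG)$ because
$B_k(i\omega-B_k)^{-1}=i\omega(i\omega-B_k)^{-1}-I$. Finally, the norm of an
orthogonal direct sum is the supremum of the norms of its blocks.

\subsection*{High and low modes}
For an eigenvalue $s$, write $d=-\Rea s>0$. By Lemma~\ref{lem}, the slow
eigenvalues satisfy $d|s|^4\to a$. Fix $\theta>1$, and choose $K$ so that for
$k>K$
\begin{equation}\label{eq:high}
 \norm{f(B_k)}\le\theta\max_{\operatorname{spec}B_k}|f|,\qquad
 d|s|^4\ge a/\theta\ \text{ for slow }s,\qquad
 d\ge\delta\ \text{ for fast }s.
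\end{equation}
The finitely many matrices $B_1,\dots,B_K$ have spectrum in $\{\Rea s<0\}$.
Hence their resolvents are bounded on $i\RR$, and their exponentials decay
exponentially. For lower bounds we use the slow eigenvalue
$s_k\sim i\sqrt{\lambda_k}$ of $B_k$, for which
$d_k=-\Rea s_k\sim a/\lambda_k^2$.

\subsection*{Proof of (1)}
Let $s$ be an eigenvalue of $B_k$ with $k>K$. If $|i\omega-s|<\delta$, then $s$
is slow and $|s|\le|\omega|+\delta$, so
\[
 |i\omega-s|^{-1}\le d^{-1}\le\theta a^{-1}(|\omega|+\delta)^4 .
\]
Otherwise $|i\omega-s|^{-1}\le\delta^{-1}$. Therefore
\[
 \sup_{k\ge1}\norm{(i\omega-B_k)^{-1}}
 \le C_\theta+\theta^2a^{-1}(|\omega|+\delta)^4,\qquad\omega\in\RR .
\]
This proves $i\RR\subset\rho(\GG)$ and the global bound. Since $\theta>1$ is
arbitrary, the upper limit is at most $a^{-1}$. For the reverse inequality,
take $\omega_k=\Ima s_k\sim\sqrt{\lambda_k}$. An eigenvector for $s_k$ gives
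\[
 \norm{(i\omega_k-\GG)^{-1}}\ge d_k^{-1}\sim a^{-1}\omega_k^4 .
\]

\subsection*{Proof of (2)}
Put $\nu=m/4$, $N(t)=t^\nu\norm{T(t)\GG^{-m}}$ and $\varphi(x)=x^\nu e^{-x}$.
The maximum of $\varphi$ on $[0,\infty)$ is $\varphi(\nu)$, and the constant in
(2) is $L=a^{-\nu}\varphi(\nu)$. For every eigenvalue,
\begin{equation}\label{eq:scalar}
 t^\nu|e^{ts}s^{-m}|=\frac{\varphi(td)}{(d|s|^4)^\nu}.
\end{equation}
For $k>K$, this is at most $\theta^\nu L$ if $s$ is slow, and at most
$t^\nu\delta^{-m}e^{-\delta t}$ if $s$ is fast. Hence \eqref{eq:high} and the
decay of the low blocks give
\begin{equation}\label{eq:upper}
 N(t)\le\theta^{1+\nu}L+o(1)\qquad(t\to\infty).
\end{equation}
So $\limsup N(t)\le L$. Together with $\norm{T(t)\GG^{-m}}\le\norm{\GG^{-m}}$,
this also proves the global bound.

Conversely, $N(t)$ is at least the value of \eqref{eq:scalar} at $s=s_k$. Put
$t_k=\nu\lambda_k^2/a$, so that $t_kd_k\to\nu$. That value tends to $L$
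whenever $k\to\infty$ and $t/t_k\to1$. Taking $t=t_k$ gives $\limsup N(t)=L$.
If $\lambda_{k+1}/\lambda_k\to1$, choose for each large $t$ the index $k$ with
$t_k\le t<t_{k+1}$. Then $t/t_k\to1$, and so $N(t)\to L$.

\subsection*{Proof of (3)}
For fixed $t$ we have $1\ge\norm{T(t)}\ge e^{-td_k}\to1$ as $k\to\infty$. For
each integer $m\ge0$, the operators $t^{m/4}T(t)\GG^{-m}$ are bounded uniformly
in $t$, by contractivity or by (2). They tend to zero on every $\HH_k$ as
$t\to\infty$, and hence strongly on $\HH$. The case $m=0$ is strong stability.
For $m\ge1$, apply them to $\GG^mY_0$. This completes the proof of
Theorem~\ref{thm}.\qed

\section{The spacing condition is necessary}\label{sec:converse}

This section is not needed for Theorem~\ref{thm}.

\begin{proposition}
Let $m\ge1$. The function $t^{m/4}\norm{T(t)\GG^{-m}}$ has a limit as
$t\to\infty$ if and only if $\lambda_{k+1}/\lambda_k\to1$.
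\end{proposition}

\begin{proof}
Only necessity remains. Suppose that $\lambda_{j+1}/\lambda_j\ge Q^2$ for some
$Q>1$ and infinitely many $j$. For these $j$, consider the times
$t=\nu\lambda_j\lambda_{j+1}/a$. Then $at/\lambda_k^2\ge\nu Q^2$ for $k\le j$,
and $at/\lambda_k^2\le\nu/Q^2$ for $k>j$. Enlarge $K$ so that
$Q^{-1}\le d\lambda_k^2/a\le Q$ for the slow eigenvalues of $B_k$ with $k>K$.
For all these eigenvalues $td\notin(\nu/Q,\nu Q)$, and therefore
\[
 \varphi(td)\le\gamma\varphi(\nu),\qquad
 \gamma=\frac{\max\{\varphi(\nu/Q),\varphi(\nu Q)\}}{\varphi(\nu)}<1 .
\]
Along these times, \eqref{eq:upper} thus improves to
$N(t)\le\gamma\theta^{1+\nu}L+o(1)$. Letting $\theta\downarrow1$ gives
$\liminf N(t)\le\gamma L<L=\limsup N(t)$.
\end{proof}

\end{document}
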